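\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\poly}{\mathit{poly}}
\newcommand{\Acc}{\mathit{Pr}}
\newcommand{\Opt}{\mathit{Pr}^{cl}}
\newcommand{\R}{\mathbb{R}}

\title{On the Satisfiability of Quantum Circuits of Small Treewidth:\\
A Short Proof via Power Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is known that, for a quantum circuit with $n$ uninitialized inputs,
$\poly(n)$ gates and treewidth $t$, a classical input whose acceptance
probability is within $\delta$ of the optimum can be found in deterministic time
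$(n/\delta)^{\exp(O(t))}$. In this work we give a short proof of this theorem of
de Oliveira Oliveira. We show that the sum, over all classical inputs, of the
$k$-th power of the acceptance probability can be computed exactly in time
$(k+1)^{\exp(O(t))}\cdot\poly(n)$. For $k=O(n/\delta)$, fixing the inputs greedily
according to this sum yields the desired assignment. The proof needs no
$\varepsilon$-nets, no balanced decompositions and no analysis of errors along
the decomposition. For gates with rational entries it also improves the additive
error to a relative one.
\end{abstract}

\section{Introduction}

Small treewidth makes many hard problems tractable, and this remains true in the
quantum setting. Markov and Shi \cite{MS} showed that a quantum circuit of
treewidth $t$ can be simulated on a given input in time exponential only in $t$.
De Oliveira Oliveira \cite{Oli} considered the corresponding satisfiability
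problem, in which the input has to be found, and proved that it can be solved
approximately in polynomial time when $t$ is constant.

In this work we give a new and simpler proof of the latter result. To state it,
let $C$ be a circuit on $d$-dimensional qudits with $n\ge 2$ uninitialized
inputs. For $y\in\{0,\dots,d-1\}^n$, write $\Acc(C,\ket y)$ for the probability
that $C$ accepts the basis state $\ket y$, and write $\Opt(C)$ for the largest of
these probabilities.

\begin{theorem}[Main Theorem]\label{thm:main}
There is a deterministic algorithm which, given $\delta\in(0,1)$ and a quantum
circuit $C$ of treewidth $t$ with $n$ uninitialized inputs and $\poly(n)$ gates,
runs in time $(n/\delta)^{\exp(O(t))}$ and returns a string
$y\in\{0,\dots,d-1\}^n$ with
\[
  \Opt(C)-\delta\;\le\;\Acc(C,\ket y)\;\le\;\Opt(C).
\]
If the entries of the gates and measurement elements have rational real and
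imaginary parts, given with $\poly(n)$ bits, then moreover
$\Acc(C,\ket y)\ge(1-\delta)\cdot\Opt(C)$.
\end{theorem}

The first assertion is Theorem 1 of \cite{Oli}. The second is a by-product of our
proof, and is informative even when $\Opt(C)$ is exponentially small.

The proof in \cite{Oli}, the only one we are aware of, propagates sets of tensors
up a contraction tree and rounds them to an $\varepsilon$-net at every node. Its
error bound is exponential in the height of the tree. The tree must therefore be
rebalanced to logarithmic height, and is then restructured so that only adjacent
tensors are contracted. Dynamic programs over discretized sets also appear in
work on Bayesian networks \cite{dC} and on matrix product and tree tensor network
states \cite{AAI,SC,CC}. Several of them control the error without balancing,
but each needs a discretization and an estimate of its effect on the later steps.
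Our dynamic program is exact. It stores a single table of sums at each node, and
the shape of the tree plays no role.

The ingredients have a history. Estimating a maximum by a high moment is
classical, and was used for optimization by Barvinok \cite{Bar}. The closest
precedent for our algorithm is that of De Loera, Hemmecke, K\"oppe and Weismantel
\cite{DHKW}, who maximize a polynomial over the lattice points of a polytope by
computing power sums exactly and then bisecting. Our Theorem~\ref{thm:approx} is
their scheme in a different setting. Sums of tensor powers of matrices were used
to approximate the joint spectral radius by Blondel and Nesterov \cite{BN}, and
Parrilo and Jadbabaie \cite{PJ} reduced their dimension by passing to symmetric
powers. Entrywise powers, combined with rank truncation, are also used in
numerical searches for large entries of low-rank tensors \cite{GJL}. What we add
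is the observation that symmetric powers make the power sums of a network of
small treewidth exactly computable (Theorem~\ref{thm:power}), and that nothing
more is needed for Theorem~\ref{thm:main}.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} fixes the model. Sections~\ref{sec:tree}
and~\ref{sec:network} recall, with proofs, two standard facts on contraction
trees and tensor networks. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:approx}, and Section~\ref{sec:conclusion} contains final
remarks. The only result we use without proof is an algorithm for computing tree
decompositions.

\subsection{Sketch of the Proof of Theorem \ref{thm:main}}

Let $p(y)=\Acc(C,\ket y)$. Suppose that we can compute $\sum_y p(y)^k$, also when
some of the inputs are fixed. Fixing the inputs one at a time, always keeping the
largest sum, we reach a string $y$ with $p(y)^k\ge d^{-n}\cdot\Opt(C)^k$. For $k$
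of order $n/\delta$, the $k$-th root of $d^{-n}$ is at least $1-\delta$.

To compute the sum, we assemble the circuit from pieces, each attached to the
rest by $O(t)$ wires. Once its inputs are fixed, a piece is described by a vector
with at most $D=\exp(O(t))$ coordinates. For each monomial of degree $k$ in these
coordinates, we store its sum over all assignments to the inputs of the piece.
There are at most $(k+1)^D$ such monomials. Joining two pieces is a bilinear
operation and their inputs range independently, so the sums for the union are
determined by the sums for the two parts.

\section{Preliminaries}\label{sec:prelim}

We write $[q]=\{1,\dots,q\}$. Graphs have no loops, and parallel edges are
counted with multiplicity. For a graph $G=(V,E)$ and a set $S\subseteq V$, we let
$E(S)$ be the set of edges with both ends in $S$, and $\partial S$ the set of
edges with exactly one end in $S$. We abbreviate $\partial\{v\}$ to $\partial v$.

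\subsection{Quantum Circuits}

We use the model of \cite{Oli}, which is that of circuits with mixed states
\cite{AKN}. Fix a dimension $d\ge2$ and a finite set of gates, each a completely
positive, trace non-increasing map between operators on qudits. A circuit is a
connected directed acyclic graph whose edges carry qudits. Each internal vertex
is labeled with a gate. Each input vertex has one outgoing edge, and is either
uninitialized or labeled with a state $\ket a\bra a$, where $0\le a<d$. Each
output vertex $v$ has one incoming edge and is labeled with a measurement element
$0\le X_v\le I$. In particular, the maximum degree is bounded by a constant. If
$\rho$ is the operator produced at the outputs when the uninitialized inputs
receive $\ket y$, then $\Acc(C,\ket y)=\tr(\rho\cdot\bigotimes_v X_v)\in[0,1]$.

Our time bounds count bit operations. As usual, we assume that the entries of the
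gates and measurement elements can be computed to $b$ bits in time $\poly(b)$.

\subsection{Tree Decompositions and Treewidth}

A \emph{tree decomposition} of $G$ is a tree each of whose nodes $u$ carries a
\emph{bag} $\beta(u)\subseteq V$, subject to two conditions: the ends of every
edge lie together in some bag, and the nodes whose bags contain any given vertex
form a non-empty subtree. Its \emph{width} is the largest size of a bag minus
one. The \emph{treewidth} of $G$ is the least possible width, and that of a
circuit is obtained by ignoring labels and directions. Given a graph of treewidth
$t$, a tree decomposition of width at most $2t+1$ can be computed
deterministically in time $2^{O(t)}\cdot|G|^{O(1)}$ \cite{Kor}. Any older
algorithm achieving width $O(t)$ in this time would serve equally well.

\section{Contraction Trees of Small Rank}\label{sec:tree}

A \emph{contraction tree} for $G=(V,E)$ is a rooted tree whose leaves are the
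vertices of $G$ and whose internal nodes have two children each. We identify a
node with the set $S\subseteq V$ of leaves below it. The \emph{rank} of the tree
is the maximum of $|\partial S|$ over its nodes. In contrast with \cite{Oli}, the
height is arbitrary, and siblings need not be joined by an edge of $G$. The next
lemma is the standard bound on carving width in terms of treewidth (compare
\cite{TSB,MS}).

\begin{lemma}\label{lem:tree}
For a graph $G$ of treewidth $t$ and maximum degree $\Delta$, a contraction tree
of rank at most $2\Delta(t+1)$ can be computed in time
$2^{O(t)}\cdot|G|^{O(1)}$.
\end{lemma}

\begin{proof}
Compute a tree decomposition with bags of size at most $2(t+1)$, and root it. For
each $v\in V$, attach a new leaf, named $v$ and with bag $\{v\}$, below a node
whose bag contains $v$. Replace each node with more than two children by a binary
tree of nodes with the same bag. The result is still a tree decomposition.

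For a node $u$, let $S_u$ be the set of named leaves in the subtree rooted at
$u$. An edge of $\partial S_u$ has one end occurring in a bag inside this
subtree, and the other end occurring in a bag outside it. Some bag contains both
ends, so one of them occurs both inside and outside, and hence belongs to
$\beta(u)$. Therefore $|\partial S_u|\le\Delta\cdot|\beta(u)|\le2\Delta(t+1)$. It
remains to delete the nodes with $S_u=\emptyset$ and to suppress those with a
single child.
\end{proof}

\section{Feasibility Tensor Networks}\label{sec:network}

The following notion comes from \cite{Oli}. We use real entries, and we keep the
sign of the value.

\begin{definition}[Feasibility Tensor Network]
Let $q\ge2$. A \emph{feasibility tensor network} $(G,\Lambda)$ consists of a
graph $G=(V,E)$ and, for each $v\in V$, a finite non-empty set $\Lambda(v)$ of
\emph{tensors}, that is, of functions $[q]^{\partial v}\to\R$. For $S\subseteq V$
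let $\Lambda(S)=\prod_{v\in S}\Lambda(v)$. An \emph{initialization} is an element
$\lambda\in\Lambda(V)$, and its \emph{value} is
\begin{equation}\label{eq:val}
  \val(\lambda)=\sum_{\sigma\in[q]^E}\ \prod_{v\in V}\lambda_v(\sigma).
\end{equation}
\end{definition}

Here and below, a tensor applied to a labeling of edges reads only the labels of
its own edges. The next proposition is the usual translation of circuits into
tensor networks \cite{MS}, written in a Hermitian basis.

\begin{proposition}\label{prop:circuit}
For every circuit $C$ with $n$ uninitialized inputs there is a feasibility tensor
network on the graph of $C$, with $q=d^2$, whose initializations $\lambda^y$
correspond bijectively to the strings $y\in\{0,\dots,d-1\}^n$ and satisfy
$\val(\lambda^y)=\Acc(C,\ket y)$.
\end{proposition}

\begin{proof}
The $q$ matrices $\ket a\bra a$, $\ket a\bra b+\ket b\bra a$ and
$i\ket a\bra b-i\ket b\bra a$ (with $a<b$ in the last two cases) are an
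orthogonal basis of the real space of Hermitian operators on a qudit. Their
tensor products are such a basis for several qudits. Each vertex acts as a
real-linear map $Q$ from Hermitian operators on its incoming edges to Hermitian
operators on its outgoing edges. An input acts as $1\mapsto\ket a\bra a$, and an
output as $\rho\mapsto\tr(\rho X_v)$. Take as its tensor the matrix of $Q$ in
these bases, whose entry at the basis elements $B,B'$ is
\begin{equation}\label{eq:entry}
  \tr(B'\,Q(B))\,/\,\tr(B'^2).
\end{equation}
An uninitialized input receives $d$ tensors, one for each $a$, and every other
vertex receives one. The acceptance probability is the composition of these maps
in topological order, each tensored with the identity on the other wires.
Multiplying out the matrices gives \eqref{eq:val}, with one summation index for
each edge.
\end{proof}

By \eqref{eq:entry}, the entries of this network are bounded by a constant and
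can be computed to $b$ bits in time $\poly(b)$. They are rational if the real and
imaginary parts of the entries of the gates and measurement elements are.

\section{Approximating the Maximum Value via Power Sums}\label{sec:approx}

Throughout this section, $(G,\Lambda)$ is a feasibility tensor network with
integer entries, $L$ is the length of its binary description, $G$ has treewidth
$t$ and maximum degree $\Delta\geq 1$, and
\[
  D=q^{2\Delta(t+1)}.
\]

\subsection{Approximation Algorithm}

The algorithm rests on the following theorem, whose proof is given in
Subsection~\ref{sec:power}.

\begin{theorem}[Power Sums]\label{thm:power}
For each integer $k\ge1$, the \emph{power sum}
$\sum_{\lambda\in\Lambda(V)}\val(\lambda)^k$ can be computed exactly in time
$(k+1)^{O(D)}\cdot L^{O(1)}$.
\end{theorem}

\begin{theorem}\label{thm:approx}
For each even $k\ge2$, one can find in time $(k+1)^{O(D)}\cdot L^{O(1)}$ an
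initialization $\lambda$ such that
\[
  |\val(\lambda)|\;\ge\;|\Lambda(V)|^{-1/k}\cdot\max_{\mu\in\Lambda(V)}|\val(\mu)|.
\]
\end{theorem}

\begin{proof}
Visit the vertices in any order. At a vertex $v$, use Theorem~\ref{thm:power} to
compute, for each $g\in\Lambda(v)$, the power sum of the current network with
$\Lambda(v)$ replaced by $\{g\}$. Then make the replacement that gives the
largest result. Since these $|\Lambda(v)|$ numbers add up to the current power
sum, the new power sum is at least the current one divided by $|\Lambda(v)|$.
After at most $L$ calls to Theorem~\ref{thm:power}, a single initialization
$\lambda$ remains. In terms of the original network, and because $k$ is even,
\[
  \val(\lambda)^k\;\ge\;\frac{1}{|\Lambda(V)|}\sum_{\mu}\val(\mu)^k
  \;\ge\;\frac{1}{|\Lambda(V)|}\max_{\mu}\val(\mu)^k. \qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
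Take the network of Proposition~\ref{prop:circuit}. It has $|V|=\poly(n)$
vertices, $|\Lambda(V)|=d^n$ initializations, and $D=\exp(O(t))$. Set
$k=2\lceil nd/\delta\rceil$, so that
\[
  d^{-n/k}\;\ge\;1-\frac{n\ln d}{k}\;\ge\;1-\frac{\delta}{2}.
\]
If the entries are rational, multiply them by a common denominator, which scales
all values by the same positive factor. Theorem~\ref{thm:approx} then returns a
string $y$ with $\Acc(C,\ket y)\ge(1-\delta/2)\cdot\Opt(C)$. This proves both
assertions in the rational case.

In general, first replace each entry of the gate and output tensors by a multiple
of $2^{-b}$ within $2^{-b}$ of it. Let $\tilde p(y)$ be the resulting value of
$\lambda^y$, and let $K\ge1$ be a constant bounding the old and new entries in
absolute value. Each of the $q^{|E|}$ products in \eqref{eq:val} changes by at
most $|V|K^{|V|}2^{-b}$. Hence a suitable $b=O(|V|+\log(1/\delta))$ gives
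$|\tilde p(y)-\Acc(C,\ket y)|\le\delta/4$ for every $y$. After scaling by $2^b$,
Theorem~\ref{thm:approx} returns a string $y$ with
\[
  \Acc(C,\ket y)\;\ge\;|\tilde p(y)|-\frac\delta4
  \;\ge\;\Bigl(1-\frac\delta2\Bigr)\Bigl(\Opt(C)-\frac\delta4\Bigr)-\frac\delta4
  \;\ge\;\Opt(C)-\delta .
\]
In both cases $k$ and $L$ are polynomial in $n/\delta$, so the running time is
$(n/\delta)^{\exp(O(t))}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:power}}\label{sec:power}

Compute a contraction tree by Lemma~\ref{lem:tree}. For a node $S$ and
$\lambda\in\Lambda(S)$, let $F_S^\lambda$ be the vector obtained by contracting
the tensors of $S$:
\[
  F_S^\lambda(\tau)=\sum_{\sigma\in[q]^{E(S)}}\ \prod_{v\in S}\lambda_v(\sigma,\tau),
  \qquad \tau\in[q]^{\partial S}.
\]
It has at most $D$ coordinates. For each monomial $m$ of degree $k$ in these
coordinates, we will compute the number
\[
  M_S(m)=\sum_{\lambda\in\Lambda(S)} m(F_S^\lambda).
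\]
Every exponent lies in $\{0,\dots,k\}$, so the table $M_S$ has at most $(k+1)^D$
entries. At a leaf $v$ we have $F_{\{v\}}^\lambda=\lambda_v$, and the table is
computed from its definition. At the root, the only coordinate of $F_V^\lambda$
is $\val(\lambda)$, so the only entry of $M_V$ is the power sum.

Let $S$ be a node with children $A$ and $B$, and let $J$ be the set of edges
between $A$ and $B$. Then $\Lambda(S)=\Lambda(A)\times\Lambda(B)$, and $E(S)$ is
the disjoint union of $E(A)$, $E(B)$ and $J$. Thus, for $\lambda\in\Lambda(A)$
and $\mu\in\Lambda(B)$,
\begin{equation}\label{eq:bilinear}
  F_S^{(\lambda,\mu)}(\tau)=\sum_{\pi\in[q]^J}F_A^\lambda(\tau,\pi)\cdot F_B^\mu(\tau,\pi).
\end{equation}
A monomial $m$ is a product of $k$ coordinates. Substitute the bilinear form
\eqref{eq:bilinear} for each of them and expand, treating the coordinates of
$F_A^\lambda$ and $F_B^\mu$ as variables. This gives
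\[
  m\bigl(F_S^{(\lambda,\mu)}\bigr)=\sum_{m',m''}c_m(m',m'')\cdot m'(F_A^\lambda)\cdot m''(F_B^\mu),
\]
where $m'$ and $m''$ range over monomials of degree $k$, and the coefficients
$c_m(m',m'')$ are non-negative integers that do not depend on $\lambda$ or $\mu$.
Summing over $\lambda$ and $\mu$, we obtain
\begin{equation}\label{eq:recurrence}
  M_S(m)=\sum_{m',m''}c_m(m',m'')\cdot M_A(m')\cdot M_B(m'').
\end{equation}
We fill in the tables from the leaves to the root using \eqref{eq:recurrence}.

It remains to bound the running time. To find the coefficients $c_m$, multiply
the $k$ bilinear forms one at a time, collecting equal monomials after each step.
Each form has $q^{|J|}\le D$ terms, and each partial product has at most
$(k+1)^{2D}$ terms. So each of the $|V|-1$ internal nodes costs $(k+1)^{O(D)}$
arithmetic operations. The coefficients of $c_m$ add up to at most $D^k$. If
$H\ge1$ bounds the entries of the network in absolute value, then
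$|M_S(m)|\le|\Lambda(V)|\cdot(q^{|E|}H^{|V|})^k$. Hence all integers in the
computation have $k\cdot L^{O(1)}$ bits, and the total time, including that of
Lemma~\ref{lem:tree}, is $(k+1)^{O(D)}\cdot L^{O(1)}$. \qed

\section{Conclusion and Open Problems}\label{sec:conclusion}

We have derived the main theorem of \cite{Oli} from the exact recurrence
\eqref{eq:recurrence} and a greedy choice. No property of quantum operations
enters Theorems~\ref{thm:power} and~\ref{thm:approx}, which apply to arbitrary
integer tensors. The algorithm only adds, multiplies and compares entries. Thus,
in a model with exact real arithmetic, the initial rounding can be omitted and
the relative guarantee of Theorem~\ref{thm:main} holds for all gates.

Our argument does not address the two questions raised at the end of \cite{Oli}.
The first asks whether the problem is fixed-parameter tractable with respect to
treewidth, and the size of our tables still has an exponent depending on $t$. The
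second asks whether constant treewidth also gives a polynomial time algorithm for
quantum witnesses. The recurrence \eqref{eq:recurrence} uses the fact that the
inputs of disjoint pieces are chosen independently, and this fails for entangled
inputs.

\end{document}
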